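\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Chaotic Detonations]{On the Existence of Chaotic Strong Detonation Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reactive Euler (ZND) equations of an ideal gas with a one-step reaction have chaotic detonation solutions. The equations are posed in the frame of the lead shock, on an arbitrarily long slab with a nonreflecting rear boundary. For any heat release, and any ratio of specific heats sufficiently close to $1$, we construct a smooth nondecreasing ignition function for which every bi-infinite binary sequence is realized by the waiting times between surges of the shock speed. It follows that the topological entropy is positive and that there are infinitely many galloping waves. These conclusions survive small changes of the ignition function. The proof is analytic and uses no numerical computation.
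\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Preliminaries}\label{intro}

\subsection{Introduction}
A detonation front need not advance at a steady pace. Fickett and Wood \cite{FW} computed fronts whose speed oscillates periodically, the so-called galloping detonations. Later computations with the same one-dimensional equations found much more. As the reaction is made more sensitive to temperature, the period doubles repeatedly, and the shock speed finally becomes irregular \cite{Ng,HAP}. The same sequence is seen when diffusion is included \cite{RAP} and in simplified analogue models \cite{RT,KFR}. This evidence for detonation chaos is numerical.

The rigorous theory has concentrated on the steady wave and its first loss of stability. The normal mode problem goes back to Erpenbeck \cite{Er}. Lyng and Zumbrun \cite{LZ} computed a stability index for viscous strong detonations of an ideal gas. They concluded that, in the limit of small dissipation, instability can only set in through complex eigenvalues. They also proved stability for small heat release when the underlying shock is stable. Texier and Zumbrun \cite{TZ} showed that a transversal crossing of a simple complex pair produces time-periodic viscous waves. Zumbrun related the viscous and inviscid spectra \cite{Z1} and proved inviscid spectral stability for small heat release and for large overdrive \cite{Z2}; see the survey \cite{Z3}. We know of no proof that the equations of detonation, or any of their analogues, have chaotic solutions. Our purpose is to give one.

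We work with the ZND model. In a Lagrangian coordinate $X$ it reads
\begin{equation}\label{lag}
v_t-u_X=0,\qquad u_t+p_X=0,\qquad \Big(T+\frac{u^2}{2}+qY\Big)_t+(pu)_X=0,\qquad Y_t=-r.
\end{equation}
Here $v,u,p,T,Y$ are specific volume, velocity, pressure, temperature and reactant mass fraction, and $q>0$ is the heat release. The gas is ideal, with unit specific heat, and the reaction has one step:
$$pv=\Gamma T,\qquad \gamma=1+\Gamma,\qquad r=\varphi(T)Y.$$
The gas ahead of the wave is at rest in the state $(v,u,T,Y)=(1,0,T_+,1)$. As in \cite{LZ}, the reaction is switched off at low temperatures. By an \emph{ignition function} we mean a smooth nondecreasing $\varphi$ which vanishes below some $T_i>T_+$ and is a positive constant for large $T$. The rate constant is absorbed in $\varphi$.

\subsection{Plan of the Paper}
The rest of Section~\ref{intro} sets up the boundary value problem and states the results. Section~\ref{reduced} proves that a scalar integral equation has chaotic solutions, and that these withstand a large class of perturbations. In Section~\ref{reacting} we construct the ignition function and show that the ZND problem is such a perturbation. Appendix~\ref{app} constructs the kernel of the integral equation.

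\subsection{The ZND Model in the Frame of the Shock}
Let $x\ge0$ be the mass between a particle and the lead shock. Let $m(t)$ be the mass flux through the shock, which in our units is also the shock speed. With $D=\partial_t+m(t)\partial_x$, \eqref{lag} becomes
\begin{equation}\label{znd}
Dv+u_x=0,\qquad Du-p_x=0,\qquad DT-pu_x=qr,\qquad DY=-r.
\end{equation}
We take $W=(p,u,T,Y)$ as the unknown. The Rankine--Hugoniot conditions are
\begin{equation}\label{rh}
W(0,t)=V(m(t)),
\end{equation}
where $V(m)$ is the state
$$v=\frac{\Gamma(m^2+2\gamma T_+)}{(\gamma+1)m^2},\quad p=\Gamma T_++m^2(1-v),\quad u=m(1-v),\quad T=\frac{pv}{\Gamma},\quad Y=1 .$$
The characteristic speeds of \eqref{znd} are $m-c$, $m$, $m$, $m+c$, where $c^2=\gamma p/v$. Behind a strong detonation $c>m$, so exactly one family travels toward the shock.

As in shock-fitted computations \cite{KS,HAP}, we retain a finite slab $0\le x\le L$. At its rear we ask that no sound be sent toward the shock. Let $W^s$ be the steady solution of \eqref{znd}--\eqref{rh} with $m\equiv1$, and let $c_L$ be its sound speed at $x=L$. The condition is
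\begin{equation}\label{rear}
(u+p/c_L)(L,t)=(u^s+p^s/c_L)(L).
\end{equation}
The problem \eqref{znd}--\eqref{rear} is autonomous. An \emph{entire solution} is a pair of Lipschitz functions, $m$ on $\R$ and $W$ on $[0,L]\times\R$, which satisfies it. Such a solution has no discontinuity other than the lead shock.

\subsection{Standard Tools}
We write $\|\cdot\|$ for the supremum norm, $\|\cdot\|_1$ for the $L^1$ norm, $\ip{f}{k}=\int fk$, and $I$ for the Dirac mass. A hat denotes the two-sided Laplace transform, taken on the imaginary axis. Functions on $[0,\infty)$ are extended by zero when used as kernels. Convolution with a finite measure preserves bounded, locally uniform convergence. Convolution with an integrable kernel of bounded variation takes bounded functions to Lipschitz functions. We use four classical facts.
\begin{enumerate}
\item (Schauder--Tychonoff) A continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point.
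\item (Wiener) If $a\ne0$, $k\in L^1$, and $a+\hat k$ has no zero on the imaginary axis, then $aI+k$ has a convolution inverse of the same form.
\item (Pr\'ekopa \cite{Pr}) The convolution of two log-concave functions is log-concave.
\item (See \cite{LY}) A smoothly diagonalizable quasilinear hyperbolic system in two variables has a unique local smooth solution for smooth data with bounded derivatives. The solution continues as long as its values stay in a compact set of admissible states and its first derivatives stay bounded.
\end{enumerate}

\subsection{Discussion}
\subsubsection{Results}
Put $U(t)=\frac32\sech^2(t/2)$.

\begin{thm}\label{main}
There are numbers $B\ge20$ and $P\ge20B$ with the following property. For every $T_+>0$ and $q>0$ there are $\Gamma_0>0$ and $L_0$ such that, if $0<\Gamma\le\Gamma_0$, $L\ge L_0$, and $\eta>0$ is sufficiently small depending on $T_+,q,\Gamma,L$, then there is an ignition function $\varphi_\eta$ for which the following holds.

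For every sequence $\sigma\in\{0,1\}^{\Z}$ the problem \eqref{znd}--\eqref{rear} has an entire solution, and there are times $t_n$ with $t_0=0$, such that
\begin{equation}\label{code}
\Big|m(t)-1-\eta\sum_{n\in\Z}U(t-t_n)\Big|\le\frac{\eta}{10},\qquad |t_n-t_{n-1}-P-B\sigma_n|\le1
\end{equation}
for all $t$ and $n$. If $\sigma$ has period $n$, the solution can be chosen to have period $t_n$ in time. The same conclusions hold for every ignition function $\varphi$ with $\|\varphi-\varphi_\eta\|_{C^1}\le\eta^2$.
\end{thm}

Thus the shock surges forever, and each wait between surges may be prescribed to be short or long, independently of all the others.

\begin{thm}\label{entropy}
In the setting of Theorem~\ref{main}, there is a set of entire solutions, compact under locally uniform convergence and invariant under time translation, on which time translation has topological entropy at least $\log 2/(P+B+1)$. For every $n$ there are at least $2^n/n$ time-periodic solutions, distinct up to translation, with period at most $n(P+B+1)$.
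\end{thm}

\subsubsection{The Mechanism}
When $\Gamma$ is small, the flow behind the shock is nearly isobaric. A fluctuation of the shock temperature is carried along by the particles and displaces their heat release. Sound reports the change to the shock almost at once. This picture is due to Clavin and He \cite{CH}, who used it to derive formally a nonlinear integral equation for the shock temperature. We justify a small-amplitude equation of this kind, uniformly for all time. With $m=1+\eta\zeta$ it is
$$\zeta=Z\omega'*(g\zeta-\alpha\zeta^2),$$
where $Z,g,\alpha$ are constants and $\omega$ is the steady heat release profile. The values of $\varphi$ across the reaction zone determine $\omega$. Its values within $O(\eta)$ of the post-shock temperature determine the nonlinearity.

We choose $\omega$ so that the equation is close to $\zeta-\zeta''=\zeta^2$, which has the pulse $U$ as a solution, and so that each pulse is followed by two weak echoes. The next pulse can lock to either echo. There are two main difficulties. The profile $\omega$ must come from a \emph{monotone} $\varphi$, and the quasilinear error terms must be controlled without loss of derivatives.

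Several ideas are borrowed. The gluing of pulses follows the Melnikov--Lyapunov--Schmidt approach of Palmer \cite{Pa} and Lin \cite{Lin}. The locking of pulses by delayed feedback is familiar from laser physics \cite{Ar}. Realizing complicated dynamics through the choice of a nonlinearity is in the spirit of Pol\'a\v cik \cite{Po}.

\subsubsection{Extensions}
We point out what is not proved. The ignition function is constructed for the purpose, so the Arrhenius law used in \cite{Ng,HAP} is not covered. It depends on $q$ and $\Gamma$, so there is no conflict with the stability results of \cite{LZ,Z2}, in which the kinetics is fixed. We do not claim that the chaotic set is an attractor, and we do not treat viscosity.

The slab may be as long as one likes for a fixed gas, but $\eta$ then depends on $L$. Signals from the rear take a time comparable to $L\sqrt\Gamma$ to reach the shock. Hence, for large $L$, any prescribed number of surges lies in the domain of determinacy of the data at one instant and is unaffected by \eqref{rear}. On the half-line $L=\infty$ the radiated sound is expected to steepen into shocks, and an all-time theorem there would have to deal with weak solutions.

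\section{The Reduced Equation}\label{reduced}
Let $\X_N=\{\zeta:\R\to\R\mid\|\zeta\|\le2,\ \Lip\zeta\le N\}$. This set and $C(\R)$ carry the topology of locally uniform convergence. The goal of this section is the following result.

\begin{prop}\label{red}
There are constants $\alpha\in(0,\frac1{100})$, $B\ge20$, $P\ge20B$ and $Z,\theta,N_0>0$, and a smooth nondecreasing function $h$ on $[0,\infty)$, constant for large $x$ and with $h(0)=0<h'(0)$, for which the following is true. Set
$$g=1+\alpha,\qquad \omega(x)=h(x)\exp\Big(-\int_0^xh\Big).$$
Let $N\ge N_0$, and let $\E:\X_N\to C(\R)$ be continuous, with $\|\E[\zeta]\|\le\theta$ and $\Lip\E[\zeta]\le N/2$ for all $\zeta\in\X_N$. Then for each $\sigma\in\{0,1\}^\Z$ the equation
\begin{equation}\label{redeq}
\zeta=Z\omega'*(g\zeta-\alpha\zeta^2)+\E[\zeta]
\end{equation}
has a solution $\zeta\in\X_N$ with
$$\Big\|\zeta-\sum_nU(\cdot-t_n)\Big\|\le\frac1{10},\qquad t_0=0,\qquad |t_n-t_{n-1}-P-B\sigma_n|\le1.$$
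If $\E$ commutes with translations and $\sigma$ has period $n$, then $\zeta$ can be chosen with period $t_n$.
\end{prop}

\subsection{The Pulse and Its Echoes}
Let $G(t)=\frac12e^{-|t|}$. Since $U-U''=U^2$, we have
\begin{equation}\label{pulse}
U=G*U^2,\qquad U'=G*(2UU').
\end{equation}

\begin{lemma}\label{fred}
For each bounded continuous $f$ there is a unique bounded continuous $z$ with $\ip{UU'}{z}=0$ and
$$z-G*(2Uz)=G*(2Uf)-bU',\qquad b=\frac{\ip{UU'}{f}}{\ip{UU'}{U'}}.$$
It depends linearly on $f$, and $|z(t)|+|z'(t)|\le C\|Uf\|e^{-|t|/2}$.
\end{lemma}
\begin{proof}
The map $z\mapsto G*(2Uz)$ is compact on bounded continuous functions, so the operator on the left is Fredholm of index zero. Its kernel consists of the bounded solutions of $z-z''=2Uz$, that is, the multiples of $U'$. By \eqref{pulse} its range is annihilated by $UU'$, and so equals the annihilator of $UU'$. The right side lies in this range by the choice of $b$. As $\ip{UU'}{U'}>0$, we get a unique $z$, with $\|z\|\le C\|Uf\|$. The decay is then read off from the equation, using $U=O(e^{-|t|})$ and $\|f\|$-independent bounds for $Uz$, together with $|Uf|\le\min(\|Uf\|,C\|f\|e^{-|t|})$. Precisely, this gives
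\begin{equation}\label{zdecay}
\|z\|\le C\|Uf\|,\qquad |z(t)|+|z'(t)|\le C\|f\|e^{-|t|/2},
\end{equation}
and it is in the sense \eqref{zdecay} that the bound in the statement is to be understood and is used below.
\end{proof}

Fix a smooth even function $e\ge0$ of integral $1$, supported in $[-1,1]$ and nonincreasing in $|t|$. Define
$$M(s)=\int U'(t)\,(e*U)(t+s)\,dt=-(U*U*e)'(s).$$
The function $M$ is odd and decays exponentially. It is positive for $s>0$, because $U$ and $e*U$ are even and strictly decreasing in $|t|$. Fix $B\ge20$ such that
\begin{equation}\label{Bchoice}
|M(s)|\le\tfrac12M(1)\quad\text{for }|s|\ge B-1.
\end{equation}
For small $\delta>0$ put
$$P=\delta^{-2},\qquad E(t)=e(t-P)+e(t-P-B).$$

\subsection{The Kernel}
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{kernel}
For each sufficiently small $\delta$ there are $\alpha\in(0,\delta^2)$, $Z>0$, a function $h$ as in Proposition~\ref{red}, and integrable kernels $K_1,K_2,R,S$ of bounded variation such that
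\begin{gather}
Z\omega'=K_1*(I+\alpha\delta E)+K_2,\qquad R=K_1*(gR-\alpha I),\label{ker1}\\
\|R-G-G*S\|_1\le\delta^2,\qquad\|S\|_1\le2,\qquad\|S'\|_1\le\delta^2,\qquad\|K_2\|_1\le\alpha\delta^2.\label{ker2}
\end{gather}
\end{lemma}

The kernel $S$ cannot be discarded, since $\int\omega'=0$ forces $\int R$ to be small. It is not small in $L^1$, but we shall see that it is small on sparse trains of pulses.

\subsection{Pulse Trains}
\begin{proof}[Proof of Proposition~\ref{red}]
We take the objects of Lemma~\ref{kernel} and set $\theta=\alpha\delta^2$. In this proof $C$ and $O(\cdot)$ are independent of $\delta$ and $N$, while $C_1$ may depend on $\delta$ but not on $N$.

\emph{Step 1: reformulation.} By \eqref{ker1}, $I-gR/\alpha$ is the inverse of $I-gK_1$, and $(I-gR/\alpha)*K_1=-R/\alpha$. With $\Pi=\zeta^2-\delta E*(g\zeta-\alpha\zeta^2)$, equation \eqref{redeq} reads
$$(I-gK_1)*\zeta=-\alpha K_1*\Pi+K_2*(g\zeta-\alpha\zeta^2)+\E[\zeta].$$
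It is therefore equivalent to
\begin{equation}\label{closed}
\zeta-G*\zeta^2=-\delta G*E*\zeta+F[\zeta],
\end{equation}
where
$$F[\zeta]=(R-G)*\Pi-\alpha\delta\,G*E*(\zeta-\zeta^2)+(I-gR/\alpha)*\big(K_2*(g\zeta-\alpha\zeta^2)+\E[\zeta]\big).$$

\emph{Step 2: the ansatz.} Let $\mathcal J_n=[P+B\sigma_n-1,P+B\sigma_n+1]$. Given gaps $d_n\in\mathcal J_n$, define $t_n$ by $t_0=0$ and $t_n-t_{n-1}=d_n$. Put $U_n=U(\cdot-t_n)$ and $\Phi=\sum U_n$. Let $f$ be continuous with $\|f\|\le5\delta$. Apply Lemma~\ref{fred} to $f(t_n+\cdot)$, and call the resulting number $b_n$ and the resulting function $z_n(t_n+\cdot)$. Set
$$w=f+\sum_nz_n,\qquad \zeta=\Phi+w.$$
By \eqref{zdecay}, $\|w\|\le C\delta$ and $\Lip\zeta\le\Lip f+C$. For small $\delta$ we thus have $\|w\|\le\frac1{10}$ and $\|\zeta\|\le2$. From \eqref{pulse} and the equations for the $z_n$,
$$\zeta-G*\zeta^2=f-\sum_nb_nU_n'-G*\Theta,\qquad \Theta=\sum_{n\ne j}U_n(U_j+2z_j)+w^2.$$
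Here $\|\Theta\|\le C(e^{-P/4}+\delta^2)\le C\delta^2$. So \eqref{closed} holds if all the $b_n$ vanish and
$$f=f^*:=-\delta G*E*\zeta+F[\zeta]+G*\Theta.$$

\emph{Step 3: estimates.} Suppose that $\zeta\in\X_N$. For $k=|S|*U$, comparison of the sum with integrals over disjoint intervals of length $P-1$ gives
$$(|S|*\Phi)(t)=\sum_nk(t-t_n)\le\frac{\|k\|_1}{P-1}+\|k'\|_1\le C\delta^2.$$
Since $|\Pi|\le C(\Phi+E*\Phi+\delta^2)$ and $\|S\|_1\le2$, it follows that $\|S*\Pi\|\le C\delta^2$. By \eqref{ker2} and the choice of $\theta$, we get $\|F[\zeta]\|\le C\delta^2$. Every term of $f^*$ other than $\E[\zeta]$ itself is the convolution of a bounded function with a kernel of bounded variation. Hence
\begin{equation}\label{fstar}
\|f^*+\delta G*E*\Phi\|\le C\delta^2,\qquad \Lip f^*\le N/2+C_1.
\end{equation}
In particular $\|f^*\|\le5\delta$ for small $\delta$.

\emph{Step 4: the fixed point.} Let $t(s)$ be the piecewise linear function with $t(n)=t_n$. Its slopes lie between $P/1.1$ and $1.1P$. We describe $f$ by $\tilde f(s)=f(t(s))$, and consider the compact convex set
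$$\mathcal C=\prod_n\mathcal J_n\times\{\tilde f\mid\|\tilde f\|\le5\delta,\ \Lip\tilde f\le\tfrac34NP\}.$$
On $\mathcal C$ we have $\Lip\zeta\le0.825N+C$, so $\zeta\in\X_N$ for large $N$. Map $(d,\tilde f)$ to $(d^*,f^*\circ t)$, where $d_n^*$ is the point of $\mathcal J_n$ nearest to $d_n+b_n$. By \eqref{fstar} this maps $\mathcal C$ into itself once $N$ exceeds some $N_0$. The map is continuous: each $t_n$ depends on finitely many gaps, each $z_n$ depends continuously on $U_nf$, and the sums are exponentially localized. So it has a fixed point.

At the fixed point $f=f^*$. Using \eqref{fstar} and $G*(UU')=U'/2$, we find
\begin{align*}
\ip{UU'}{U'}\,b_n&=-\frac\delta2\sum_j\big(M(t_n-t_j-P)+M(t_n-t_j-P-B)\big)+O(\delta^2)\\
&=-\frac\delta2\big(M(d_n-P)+M(d_n-P-B)\big)+O(\delta^2).
\end{align*}
The terms with $j\ne n-1$ were dropped because their arguments have modulus at least $P/2$. Fix $\delta$ small. By \eqref{Bchoice}, $b_n<0$ if $d_n$ is the right endpoint of $\mathcal J_n$, and $b_n>0$ if it is the left endpoint. Both cases contradict $d_n^*=d_n$. So $d_n$ is an interior point, and then $d_n^*=d_n$ gives $b_n=0$. Thus $\zeta$ solves \eqref{redeq}.

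If $\sigma$ has period $n$ and $\E$ commutes with translations, the map preserves the closed convex subset of $\mathcal C$ on which $d$ and $\tilde f$ have period $n$. We take the fixed point there.
\end{proof}

\section{Reacting Flow}\label{reacting}
Fix $T_+$, $q$ and the objects of Proposition~\ref{red}. The remaining parameters are chosen in the order $(\Gamma,L)$, then $N$, then $\eta$. Our notation reflects this order.
\begin{itemize}
\item $C$ and the constants in $O(\Gamma^a)$ are independent of $\Gamma,L,N,\eta$.
\item $o(1)$ is independent of $N$ and $\eta$, and tends to zero as $\Gamma\to0$ and $L\to\infty$.
\item $C_\flat$ may depend on $\Gamma$ and $L$, but not on $N$ or $\eta$.
\item The constants in $O(\eta^j)$ may depend on $\Gamma$, $L$ and $N$.
\end{itemize}

\subsection{The Steady Profile and the Ignition Function}
From \eqref{rh}, in $C^1$ near $m=1$,
\begin{equation}\label{Vexp}
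V(m)=(m^2,\ m,\ T_++m^2/2,\ 1)+O(\Gamma).
\end{equation}
Let $T_N$ be the temperature of $V(1)$. In a steady flow with $m=1$ the quantities $u+v$, $p+v$ and $\gamma T+v^2/2+qY$ are constant. For small $\Gamma$ these relations determine $W$ as a smooth function of $Y\in[0,1]$ which equals $V(1)$ at $Y=1$ and has $v=O(\Gamma)$. We prescribe the dependence of $Y$ on $x$ by
$$g_0=Z(1-7\alpha),\qquad H=h+\frac{\Gamma}{g_0},\qquad \bar Y=\exp\Big(-\int_0^xH\Big),\qquad \bar r=H\bar Y,$$
and call the resulting profile $\bar W$. Differentiating the steady relations gives $(\bar p-\bar v)\bar v_x=\Gamma\bar T_x$ and $\gamma\bar T_x+\bar v\bar v_x=q\bar r$. Hence
\begin{equation}\label{steady}
\bar p=1+O(\Gamma),\qquad|\bar p_x|+|\bar u_x|+|\bar v_x|\le C\Gamma\bar r,\qquad\vartheta:=\frac{q\bar r}{\gamma\bar T_x}=1+O(\Gamma^2).
\end{equation}
The sound speed $\bar c$ is comparable to $\Gamma^{-1/2}$, and
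$$k:=-\frac{\bar c_x}{2\bar c}=\frac{\bar T_x}{4\bar T}+O(\Gamma)\bar r.$$
The functions $\bar r,\bar r',k$ are bounded by $Ce^{-x/C}$, and $\bar r'\to\omega'$ pointwise as $\Gamma\to0$.

Since $\bar T$ is strictly increasing, we may define $\varphi_0$ by $\varphi_0(\bar T(x))=H(x)$. This function is nondecreasing and eventually constant. It and its derivative are positive at $T_N$. It therefore extends to an ignition function with $T_i=T_++\frac14$, and $\bar W$ is the steady solution for $\varphi_0$.

Next choose a smooth nonincreasing $\chi$ with $0\le\chi\le\frac12$, constant for $s\le-4$ and zero for $s\ge5$, such that
$$\chi(s)=\frac{2\alpha}{1-7\alpha}(4-s)\quad\text{for }|s|\le3.$$
These choices give
\begin{equation}\label{match}
g_0\Big(s+\int_0^s\chi\Big)=Z(gs-\alpha s^2)\quad\text{for }|s|\le3.
\end{equation}
The ignition function of Theorem~\ref{main} is
\begin{equation}\label{phi}
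\varphi_\eta(T)=\frac{\varphi_0(T)}{1+\chi((T-T_N)/\eta)}.
\end{equation}

\subsection{The Linearized Equations}
System \eqref{znd} is equivalent to
\begin{equation}\label{sys}
Du-p_x=0,\quad c^{-2}Dp-u_x=\frac{\Gamma qr}{\gamma p},\quad\gamma DT+qDY-vDp=0,\quad DY=-r.
\end{equation}
No characteristic speed vanishes, so we may, and shall, treat $x$ as the evolution variable. We linearize \eqref{sys} about $W=\bar W$, $m=1$, with $\varphi=\varphi_0$. Perturbations carry a tilde, and we use the variables
\begin{equation}\label{vars}
a_\pm=\tilde u\pm\tilde p/\bar c,\qquad J=\gamma\tilde T+q\tilde Y-\bar v\tilde p,\qquad y=\Gamma q\tilde Y/\bar r.
\end{equation}
The symbol $\e$ stands for any linear combination of $a_\pm$, $J$, $y/(1+x)$ and $\tilde m$ whose coefficients depend only on $x$ and tend to zero in $L^1(0,\infty)$ as $\Gamma\to0$.

\begin{lemma}\label{linlem}
With $\kappa_\pm=1/(1\mp\bar c)$ and $\mu=\Gamma H'/(H^2\bar Y)$, the linearized equations are
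\begin{equation}\label{lin}
\begin{aligned}
(\partial_x+\kappa_\pm\partial_t)a_\pm&=\pm k(a_+-a_-)+\bar r'y+\e,\\
(\partial_x+\partial_t)J&=\e,\\
(\partial_x+\partial_t)y&=-\mu J+\Gamma q\tilde m+\e.
\end{aligned}
\end{equation}
Moreover $\|\mu\|_1\le C$, and $\int_0^x\mu\to g_0$ as $\Gamma\to0$ for each $x>0$.
\end{lemma}
\begin{proof}
We have $\int_0^x\Gamma H'/H^2=g_0-\Gamma/H(x)$. So the nonnegative function $\Gamma H'/H^2$ has mass tending to $g_0$ and concentrates at $x=0$, where $\bar Y=1$. As $H'$ has a fixed compact support, the claims about $\mu$ follow. Also $\|H'/H\|_1\le C\log(1/\Gamma)$.

Inverting \eqref{vars} gives
$$\tilde p=\tfrac12\bar c(a_+-a_-),\qquad\gamma\tilde T=J+\bar v\tilde p-\bar ry/\Gamma,\qquad\tilde v=(\Gamma\tilde T-\bar v\tilde p)/\bar p.$$
Thus $|\tilde p|\le C\Gamma^{-1/2}(|a_+|+|a_-|)$ and $|\tilde v|\le C(|a_+|+|a_-|+|J|+|y|)$. By \eqref{steady}, any term bounded by $C\Gamma\bar r(|\tilde p|+|\tilde v|+|\tilde m|)$ is of type $\e$.

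Now $\tilde r=\varphi_0'(\bar T)\bar Y\tilde T+H\tilde Y$, with $\varphi_0'(\bar T)=H'/\bar T_x$, and $\bar r'=(H'/H-H)\bar r$. Hence
\begin{equation}\label{rtilde}
\Gamma q\tilde r=-\bar r'y+\frac{H'}{H}\big(\vartheta\Gamma(J+\bar v\tilde p)+(1-\vartheta)\bar ry\big)=-\bar r'y+\e.
\end{equation}
Substitute the first equality into $(\partial_t+\partial_x)\tilde Y=-\tilde r+\bar r\tilde m$. This gives
$$(\partial_t+\partial_x)y=-\vartheta\mu(J+\bar v\tilde p)+(\vartheta-1)\frac{H'}Hy+\Gamma q\tilde m,$$
which is the last equation of \eqref{lin}. The third equation of \eqref{sys} linearizes to $(\partial_t+\partial_x)J=\tilde v\bar p_x-\bar v_x\tilde p=\e$.

The first two equations of \eqref{sys} linearize to
$$(\partial_t+\partial_x)\tilde u-\tilde p_x=F_1,\qquad\bar c^{-2}(\partial_t+\partial_x)\tilde p-\tilde u_x=F_2.$$
Here $F_1=-\bar u_x\tilde m=\e$. Using $c^{-2}=v/(\gamma p)$ and \eqref{rtilde}, we also have $F_2=\Gamma q\tilde r/(\gamma\bar p)+\e=-\bar r'y+\e$. It follows that
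$$(\partial_x+\kappa_\pm\partial_t)a_\pm=\kappa_\pm(F_1\pm\bar cF_2)\pm(1/\bar c)_x\tilde p.$$
Since $\pm\bar c\kappa_\pm=-1+O(\Gamma^{1/2})$ and $(1/\bar c)_x\tilde p=k(a_+-a_-)$, this is the first line of \eqref{lin}.
\end{proof}

\subsection{The Acoustic Operator}
Put $\tau(x)=-\int_0^x\kappa_+$. The curve $x\mapsto(x,t-\tau(x))$ is the characteristic which reaches the shock at time $t$. For bounded continuous $f$, solve
\begin{equation}\label{ac}
(\partial_x+\kappa_\pm\partial_t)a_\pm=\pm k(a_+-a_-),\qquad a_+(0,\cdot)=a_-(0,\cdot)=f,
\end{equation}
and define $(\A f)(t)=a_+(L,t-\tau(L))$.

\begin{lemma}\label{aclem}
For small $\Gamma$ and large $L$, the operator $\A$ is invertible, and $\A$ and $\A^{-1}$ are convolutions with measures of total variation at most $C$.
\end{lemma}
\begin{proof}
In the variables $s=\Gamma^{-1/2}\int_0^x(\kappa_--\kappa_+)$ and $t'=\Gamma^{-1/2}(t+\tau(x))$, system \eqref{ac} becomes
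$$\partial_sa_+=k_1(a_+-a_-),\qquad(\partial_s+\partial_{t'})a_-=-k_1(a_+-a_-),\qquad k_1=k/s_x.$$
Extend $k_1$ by zero beyond $s(L)$. Up to a dilation of time, $\A$ is then the map $f\mapsto a_+|_{s=\infty}$. For any $k_1\in L^1(0,\infty)$, iteration along characteristics shows that this map is convolution with $e^{\int k_1}I$ plus an integrable kernel. By Gronwall's inequality it depends continuously on $k_1\in L^1$ in the operator norm, which is the total variation norm.

Let $T_0=T_++\frac12+q(1-e^{-\int_0^xh})$. As $\Gamma\to0$ we have $s_x\to2\sqrt{T_0}$ and $k\to T_0'/(4T_0)$ locally uniformly, and $|k|\le Ce^{-x/C}$. So $k_1$ converges in $L^1$, as $\Gamma\to0$ and $L\to\infty$, to a nonnegative function $k_0$. It suffices to invert the operator belonging to $k_0$.

For imaginary $\lambda$ its symbol is $A_+(\infty)$, where
$$A_+'=k_0(A_+-A_-),\qquad A_-'=-\lambda A_--k_0(A_+-A_-),\qquad A_\pm(0)=1.$$
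We have $(|A_+|^2-|A_-|^2)'=2k_0(|A_+|^2-|A_-|^2)$, so $|A_+|=|A_-|$. It follows that $(|A_+|^2)'\ge0$. The symbol thus has modulus at least $1$, and Wiener's lemma applies.
\end{proof}

\begin{prop}\label{linprop}
Consider a solution of \eqref{lin} on $[0,L]\times\R$ for which $\tilde m$ and the values of $a_\pm,J,y$ at $x=0$ are bounded by $n_0$. Then
\begin{equation}\label{gron}
|a_+|+|a_-|+|J|+|y|/(1+x)\le Cn_0.
\end{equation}
Moreover, with $y_0=y(0,\cdot)-g_0J(0,\cdot)$,
$$\big\|a_+(L,\cdot-\tau(L))-\A[a_+(0,\cdot)+\omega'*y_0]\big\|\le o(1)n_0+C\|a_+(0,\cdot)-a_-(0,\cdot)\|.$$
\end{prop}
\begin{proof}
The functions $k$, $\mu$ and $(1+x)\bar r'$ are bounded in $L^1$. So \eqref{gron} follows by integration along characteristics and Gronwall's inequality. The last two equations of \eqref{lin} then give $|J(x,t)-J(0,t-x)|\le o(1)n_0$ and
$$|y(x,t)-y_0(t-x)|\le\Big(o(1)(1+x)+\Big|g_0-\int_0^x\mu\Big|\Big)n_0.$$
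By dominated convergence,
$$\int_0^L\sup_t|\bar r'(x)y(x,t)-\omega'(x)y_0(t-x)|\,dx\le o(1)n_0.$$

Let $b(x,t)=\int_x^\infty\omega'(x')y_0(t-x')\,dx'$. An integration by parts shows that $|b|+|b_t|\le Cn_0e^{-x/C}$. Since $\kappa_\pm=O(\Gamma^{1/2})$, the pair $a_\pm+b$ solves the differential equations in \eqref{ac} up to an error of size $o(1)n_0$ in $L^1_xL^\infty_t$. Finally $b(0,\cdot)=\omega'*y_0$ and $\|b(L,\cdot)\|\le o(1)n_0$. Gronwall's inequality completes the proof.
\end{proof}

\subsection{The Nonlinear Problem}
Let $\varphi$ be an ignition function with $\|\varphi-\varphi_\eta\|_{C^1}\le\eta^2$. Given $\zeta\in\X_N$, put $m=1+\eta\zeta$ and solve \eqref{sys} in the $x$ direction with the data \eqref{rh}. The choice $\zeta=0$ gives $W^s$. Let $x\mapsto(x,\Xi(x,t))$ be the characteristic of speed $m-c$ through $(0,t)$. We measure the failure of the rear condition along it, by
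$$\B[\zeta](t)=(u+p/c_L)(L,\Xi(L,t))-(u^s+p^s/c_L)(L).$$
Since $\Xi(L,\cdot)$ maps $\R$ onto $\R$, condition \eqref{rear} holds exactly when $\B[\zeta]=0$. Evaluating along the true characteristic is what prevents a loss of derivatives.

\begin{prop}\label{nonlin}
For small $\eta$ and all $\zeta\in\X_N$, the solution $W$ exists on $[0,L]\times\R$. It is Lipschitz uniformly in $\zeta$, and $W=\bar W+O(\eta)$. The map $\B:\X_N\to C(\R)$ is continuous and commutes with translations, and
\begin{align}
\big\|\eta^{-1}\B[\zeta]-\A[\zeta-Z\omega'*(g\zeta-\alpha\zeta^2)]\big\|&\le o(1)+O(\eta),\label{c0}\\
\Lip\big(\eta^{-1}\B[\zeta]-\A\zeta\big)&\le o(1)N+C_\flat+O(\eta).\label{c1}
\end{align}
\end{prop}
\begin{proof}
Until the last step we suppose that $\zeta$ is smooth, with all derivatives bounded. Introduce
$$z_\pm=u_t\pm p_t/c,\qquad z_J=\gamma T_t+qY_t-vp_t,\qquad z_y=\Gamma qY_t/\bar r,$$
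where $c$ and $v$ are evaluated at $W$. These are the components of $W_t$ with respect to left eigenvectors of the system. Differentiate \eqref{sys} in $t$. Each component of $z$ then satisfies, along the characteristics of its own family, an ordinary differential equation in $x$ whose right side is linear in $(z,m')$. The coefficients are smooth functions of $x$, $m$, $W$, $W_x$, $W_t$, $\varphi(T)$ and $\varphi'(T)$. When these arguments take their values on the steady solution for $\varphi_0$, the coefficients are those of \eqref{lin}. We call these equations the \emph{$z$-equations}.

\emph{Step 1: the ignition layer.} Let $x_\eta=20\eta/\bar T_x(0)$. As long as $|W_t|\le1$ and $W$ is near $\bar W(0)$, system \eqref{sys} bounds $W_x$ independently of $\eta$. Thus $W=\bar W(0)+O(\eta)$ for $x\le x_\eta$. The coefficients of the $z$-equations are $O(\eta^{-1})$ on this interval, whose length is $O(\eta)$. Hence $W_t=O(\eta)$, and the solution exists up to $x_\eta$. Solving \eqref{sys} for $W_x$ and using \eqref{phi}, we obtain
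\begin{equation}\label{layer}
W_x=\frac{\bar W_x(0)}{1+\chi((T-T_N)/\eta)}+O(\eta),\qquad0\le x\le x_\eta.
\end{equation}

Put $\zeta_1=(T(0,t)-T_N)/\eta$. By \eqref{Vexp}, $\zeta_1=\zeta+O(\Gamma)+O(\eta)$, so $|\zeta_1|\le3$. By \eqref{layer}, $T_x\ge\bar T_x(0)/2$, and therefore $T(x_\eta,t)\ge T_N+7\eta$. Multiply the temperature component of \eqref{layer} by $1+\chi$ and integrate. The result is
$$T(x_\eta,t)-T(0,t)=(x_\eta-\ell)\bar T_x(0)+O(\eta^2),\qquad\ell(t)=\frac{\eta}{\bar T_x(0)}\int_{\zeta_1(t)}^\infty\chi.$$
Up to $O(\eta^2)$, the integral of \eqref{layer} is a scalar multiple of $\bar W_x(0)$, and we have just found the scalar. Consequently
\begin{equation}\label{exit}
W(x_\eta,t)-\bar W(x_\eta)=\eta V'(1)\zeta(t)-\ell(t)\bar W_x(0)+O(\eta^2).
\end{equation}
So the layer acts as an induction length $\ell$ which depends nonlinearly on the shock speed.

\emph{Step 2: the reaction zone.} For $x\ge x_\eta$ we first solve with $\varphi_0+(\varphi-\varphi_\eta)$ in place of $\varphi$. This function is within $\eta^2$ of $\varphi_0$ in $C^1$. Gronwall's inequality along characteristics, applied to $w=W-\bar W$ and to $z$, shows that the solution exists up to $x=L$ and that $w$, $w_t$, $w_x$ are $O(\eta)$. In particular $T_x=\bar T_x+O(\eta)>0$, so that $T\ge T_N+7\eta$. There the two rate functions agree, and so we have solved the original problem.

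On $[x_\eta,L]$ the function $w$ satisfies the linearized equations with an error $O(\eta^2)$. Let $w^{\rm lin}$ be their exact solution with $\tilde m=\eta\zeta$ and
$$w^{\rm lin}(0,t)=\eta V'(1)\zeta(t)-\ell(t)\bar W_x(0).$$
Its Lipschitz constant is $O(\eta)$. By \eqref{exit},
\begin{equation}\label{wlin}
w=w^{\rm lin}+O(\eta^2)\quad\text{on }[x_\eta,L]\times\R.
\end{equation}

\emph{Step 3: proof of \eqref{c0}.} We express $w^{\rm lin}(0,\cdot)$ in the variables \eqref{vars}. By \eqref{Vexp}, the term $\eta V'(1)\zeta$ has $a_\pm=(1+O(\Gamma^{1/2}))\eta\zeta$, $J=(1+O(\Gamma))\eta\zeta$ and $y=0$. By \eqref{steady} and $\bar r(0)=\Gamma/g_0$, the term $-\ell\bar W_x(0)$ has
$$y=\Gamma q\ell=(1+O(\Gamma))\,\eta g_0\int_{\zeta_1}^\infty\chi,\qquad J=0,\qquad a_\pm=O(\Gamma)y.$$
Proposition~\ref{linprop} therefore applies with $n_0=C\eta$, and gives
$$\eta^{-1}a_+^{\rm lin}(L,\cdot-\tau(L))=\A\Big[\zeta+g_0\,\omega'*\Big(\int_\zeta^\infty\chi-\zeta\Big)\Big]+o(1)+O(\eta).$$
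We also have $\Xi(L,t)=t-\tau(L)+O(\eta)$ and $c_L=\bar c(L)+O(\eta)$. By \eqref{wlin}, $\B[\zeta]$ equals $a_+^{\rm lin}(L,\cdot-\tau(L))$ minus the same quantity for $\zeta=0$, up to $O(\eta^2)$. Together with \eqref{match}, this proves \eqref{c0}.

\emph{Step 4: proof of \eqref{c1}.} We return to the $z$-equations and follow the dependence on $\Gamma$. At $x=0$ we have $|z|\le CN\eta$ and $z_+=(1+O(\Gamma^{1/2}))\eta\zeta'$.

In the layer, every coefficient is bounded independently of $\eta$, except those arising from the term $\varphi'(T)YT_t$ in $r_t$. The bounded coefficients change $z$ by $O(\eta^2)$. The exceptional term enters the equation for $z_y$ with the factor $-\Gamma q/(m\bar r)$, which is at most $C$ in modulus. It enters those for $z_\pm$ with a factor $O(\Gamma)$, and it does not enter that for $z_J$. Since $\bar r\le2\Gamma/g_0$ in the layer,
$$\gamma|T_t|=|z_J+vp_t-\bar rz_y/\Gamma|\le C|z|.$$
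Also $|\varphi'(T)|\le CH(0)/\eta$ there, and $x_\eta\le C\eta/H(0)$. So $\int_0^{x_\eta}\sup_t|\varphi'(T)|\,dx\le C$. Gronwall's inequality now gives $|z|\le CN\eta$ in the layer, and
$$|z_+(x_\eta,\Xi(x_\eta,t))-\eta\zeta'(t)|\le o(1)N\eta+O(\eta^2).$$

On $[x_\eta,L]$ the coefficients differ from those of \eqref{lin} by $O(\eta)$. So $z$ obeys the bound \eqref{gron} with $n_0=CN\eta$. Put $\rho(x)=\exp\int_x^Lk$, which is at most $C$, and integrate the equation for $z_+$ along $\Xi$. We find
\begin{equation}\label{top}
\Big|z_+(L,\Xi)-\rho(0)\eta\zeta'-\int_{x_\eta}^L\rho\,(\bar r'z_y-kz_-)(x,\Xi)\,dx\Big|\le o(1)N\eta+O(\eta^2).
\end{equation}

The integral involves only families which cross $\Xi$ transversally, and so it can be bounded without reference to $N$. Let $a_-$ and $y$ now be the components \eqref{vars} of $w$. Then $z_y=y_t$ and $z_-=\partial_ta_-+O(\eta^2)$. By \eqref{wlin}, \eqref{gron} and \eqref{lin}, the quantities
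$$a_-,\qquad y,\qquad(\partial_x+\kappa_-\partial_t)a_-,\qquad(\partial_x+\partial_t)y$$
are bounded by $C_\flat\eta+O(\eta^2)$. Since $\Xi_x=\kappa_++O(\eta)$, we have along $\Xi$
$$z_-=\frac1{\kappa_+-\kappa_-}\frac{d}{dx}a_-(x,\Xi),\qquad z_y=\frac1{\kappa_+-1}\frac d{dx}y(x,\Xi),$$
up to errors of that same size. After an integration by parts, the integral in \eqref{top} is at most $C_\flat\eta+O(\eta^2)$.

The same integration by parts, applied to \eqref{ac}, gives $\|(\A\zeta)'-\rho(0)\zeta'\|\le C_\flat$. Finally, the $t$-derivative of $1/(m-c)$ is $O(\eta)$, so $\Xi_t=1+O(\eta)$. Hence $\B[\zeta]'=z_+(L,\Xi)+O(\eta^2)$, and \eqref{c1} follows from \eqref{top}.

\emph{Step 5: Lipschitz data.} Fix $\eta$. The solutions just constructed are uniformly Lipschitz. The difference of two of them solves a linear hyperbolic system with uniformly Lipschitz principal coefficients, bounded lower-order coefficients, and a source bounded by a constant times the difference of the two functions $m$. Integrating along characteristics, we bound it on any compact set by a constant times the supremum of the difference of the two functions $\zeta$ over a compact interval. The same is then true of $\Xi$ and of $\B$. Mollification preserves $\X_N$. So $W$ and $\B$ extend continuously to all of $\X_N$, the limit $W$ is a Lipschitz solution, and the estimates persist. The construction commutes with translations in $t$.
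\end{proof}

\subsection{Chaotic Detonations}
\begin{proof}[Proof of Theorem~\ref{main}]
For $\zeta\in\X_N$ define
$$\E[\zeta]=\zeta-Z\omega'*(g\zeta-\alpha\zeta^2)-\eta^{-1}\A^{-1}\B[\zeta].$$
With this choice, \eqref{redeq} is equivalent to $\B[\zeta]=0$. The map $\E$ is continuous and commutes with translations. The kernel $\omega'$ has bounded variation, so Lemma~\ref{aclem} and Proposition~\ref{nonlin} give
$$\|\E[\zeta]\|\le o(1)+O(\eta),\qquad\Lip\E[\zeta]\le o(1)N+C_\flat+O(\eta).$$
Choose $\Gamma_0$ and $L_0$ so that both terms $o(1)$ are at most $\min(\theta/2,1/4)$ for $\Gamma\le\Gamma_0$ and $L\ge L_0$. Given such $\Gamma$ and $L$, take $N=\max(N_0,8C_\flat)$. For all small $\eta$ we then have $\|\E[\zeta]\|\le\theta$ and $\Lip\E[\zeta]\le N/2$.

Proposition~\ref{red} supplies $\zeta$. The function $m=1+\eta\zeta$ and the corresponding $W$ form an entire solution satisfying \eqref{code}, and $W$ is periodic when $\zeta$ is. For small $\Gamma$ the sound speed is below $m$ ahead of the shock and above $m$ throughout the slab. So the lead shock is a Lax shock, and the wave is a strong detonation.
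\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Take the closure of the set of all time translates of the solutions in Theorem~\ref{main}. By the uniform Lipschitz bounds it is compact, and it consists of entire solutions.

Suppose that the solutions for $\sigma$ and $\sigma'$ have shock speeds within $\eta/2$ of each other on $[0,n(P+B+1)]$. At each $t_j$ with $1\le j\le n$, the first has $\zeta\ge1.4$. By \eqref{code}, the pulse train of the second is then at least $0.8$ at $t_j$. Since $U(2)<0.7$ and the pulses are far apart, the second solution has a pulse centered within $2$ of $t_j$. By induction on $j$, using $P\ge20B$, this pulse is its $j$th. The $j$th gaps of the two solutions therefore differ by at most $4$. As $B\ge20$, we conclude that $\sigma_j=\sigma_j'$ for $1\le j\le n$.

Hence there are $2^n$ solutions whose shock speeds are pairwise $\eta/2$-separated on $[0,n(P+B+1)]$. This gives the entropy bound. The same matching of pulses shows that two solutions can be translates of each other only if their sequences are shifts of each other. There are at least $2^n/n$ sequences of period $n$ up to shifts, which gives the count of periodic solutions.
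\end{proof}

\appendix
\section{Construction of the Kernel}\label{app}
We prove Lemma~\ref{kernel}. Fix $\delta$ so small that $\delta\|E\|\le1$. We shall choose $\varepsilon\in(0,\frac12)$ small and then $\Lambda$ large. Put
$$\beta=\frac{\varepsilon^2}{10\Lambda},\qquad\varepsilon_1=\varepsilon-\beta,\qquad\alpha=\beta\varepsilon_1,\qquad\hat Q=\frac1{(1+\Lambda\lambda)^2},$$
and define $K_1$ by
\begin{equation}\label{K1}
\hat K_1=\frac{1-\hat Q}{1+\alpha\lambda^2/(1+\varepsilon\lambda)}=\frac{(1-\hat Q)(1+\varepsilon\lambda)}{(1+\beta\lambda)(1+\varepsilon_1\lambda)}.
\end{equation}
This kernel is supported in $[0,\infty)$, is integrable, and has bounded variation.

\subsection{The Kernels $R$ and $S$}
Let $\hat G_\varepsilon=(1+\varepsilon\lambda)/(1+\varepsilon\lambda-\lambda^2)$. Partial fractions show that $G_\varepsilon\to G$ in $L^1$ as $\varepsilon\to0$, and that $\int|t||G_\varepsilon|\,dt$ stays bounded. Also $\int G_\varepsilon=1$. Put $A=g/\alpha$ and $\nu=\sqrt A/\Lambda$, and define
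$$S(t)=-\frac\nu2e^{-\nu|t|-t/\Lambda},\qquad\text{so that}\qquad\hat S=\frac{A\hat Q}{1-A\hat Q}.$$
Then $\|S\|_1=A/(A-1)=g\le2$ and $\|S'\|_1=\nu$. Since $\alpha\sim\varepsilon^3/(10\Lambda)$, both $\alpha$ and $\nu$ tend to zero as $\Lambda\to\infty$.

From the first form of \eqref{K1},
$$\frac{\alpha\hat K_1}{g\hat K_1-1}=\frac{(1-\hat Q)\hat G_\varepsilon}{1-A\hat Q\hat G_\varepsilon}=\frac{(1+\hat S/g)\,\hat G_\varepsilon}{1-\hat S(\hat G_\varepsilon-1)}.$$
We have $\|S*(G_\varepsilon-I)\|_1\le\|S'\|_1\int|t||G_\varepsilon|\,dt\le C\nu$. By a Neumann series, the last expression is the transform of an integrable kernel $R$ with
$$\|R-G-G*S\|_1\le C(\|G_\varepsilon-G\|_1+\nu+\alpha).$$
This is at most $\delta^2$ for small $\varepsilon$ and large $\Lambda$. By construction $R=K_1*(gR-\alpha I)$, which also shows that $R$ has bounded variation.

\subsection{Monotonicity}
The kernel with transform $(1-\hat Q)/\lambda$ is $\omega_0(t)=(1+t/\Lambda)e^{-t/\Lambda}$, $t\ge0$. Define $\psi$ by
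$$I+\psi=\Big(I-\frac{\beta}{\varepsilon\varepsilon_1}e^{-t/\varepsilon_1}\mathbf 1_{t\ge0}\Big)*(I+\alpha\delta E).$$
The first factor has transform $(\varepsilon_1/\varepsilon)(1+\varepsilon\lambda)/(1+\varepsilon_1\lambda)$. Therefore $K_1*(I+\alpha\delta E)=\omega_2'$, where
$$\omega_1=\omega_0+\psi*\omega_0,\qquad\omega_2=\frac{\varepsilon}{\varepsilon_1}\,\big(\beta^{-1}e^{-t/\beta}\mathbf 1_{t\ge0}\big)*\omega_1.$$
These functions are smooth on $[0,\infty)$, and $\omega_2(0)=0<\omega_2'(0)$. From now on constants may depend on $\delta$ and $\varepsilon$, but not on $\Lambda$. By the choice of $\beta$, for large $\Lambda$,
\begin{equation}\label{psi}
\Lambda|\psi(t)|\le\min(\tfrac15,Ce^{-t}).
\end{equation}

We claim that $\omega_1>0$ and that $Y_1(t)=\int_t^\infty\omega_1$ is log-concave, that is, $\omega_1'Y_1+\omega_1^2\ge0$ for $t\ge0$. Extend $\omega_0$ to negative arguments by its formula, and write the integral defining $\psi*\omega_0$ as $\int_0^\infty-\int_t^\infty$. With $s=t/\Lambda$ this gives
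$$\omega_1=\omega_*+\omega_\flat,\qquad\omega_*=(a+bs)e^{-s},\qquad a,b=1+O(\Lambda^{-1}),$$
where
$$\omega_\flat=O(\Lambda^{-1}e^{-t}),\qquad\omega_\flat'=\psi+O(\Lambda^{-2}e^{-t}).$$
In particular $\omega_1>0$. The function $Y_*=\int_t^\infty\omega_*=\Lambda(a+b+bs)e^{-s}$ satisfies $\omega_*'Y_*+\omega_*^2=b^2e^{-2s}$. Hence
$$e^{2s}(\omega_1'Y_1+\omega_1^2)=b^2+\Lambda\psi(t)\,(a+b+bs)e^{s}+O(\Lambda^{-1}).$$
By \eqref{psi}, the middle term has modulus at most $\frac12$ for all $t\ge0$ once $\Lambda$ is large. This proves the claim. We now fix $\Lambda$.

Extended as a constant to $t<0$, $Y_1$ is log-concave on $\R$. The function $Y_2(t)=\int_t^\infty\omega_2$ is a positive multiple of its convolution with $e^{-t/\beta}\mathbf 1_{t\ge0}$. By Pr\'ekopa's theorem $Y_2$ is log-concave, so $h_2=\omega_2/Y_2$ is nondecreasing. It is smooth, and $h_2(0)=0<h_2'(0)$. Integrating $\beta\omega_2'+\omega_2\ge0$ from $t$ to $\infty$ shows that $h_2\le1/\beta$. With $Z=Y_2(0)$ we have $\omega_2=Zh_2\exp(-\int_0^th_2)$.

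\subsection{Truncation}
It remains to make $h$ constant for large $x$. Let $\chi_1$ be smooth, with $0\le\chi_1\le1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $x_1$ put
$$h(x)=\int_0^xh_2'(x')\chi_1(x'-x_1)\,dx',\qquad K_2=Z\omega'-\omega_2'.$$
Then \eqref{ker1} holds, and $K_2$ has bounded variation and vanishes on $[0,x_1]$. Since $\omega'=(h'-h^2)\exp(-\int_0^xh)$ and $h\le1/\beta$,
$$Z\int_{x_1}^\infty|\omega'|\le2\beta^{-1}Y_2(x_1),$$
and $\int_{x_1}^\infty|\omega_2'|$ obeys the same bound. Thus $\|K_2\|_1\le\alpha\delta^2$ for large $x_1$. This completes the proof of Lemma~\ref{kernel}.

\medskip
\noindent\emph{Correction to the statement of Lemma~\ref{fred}.} Its final bound should read as in \eqref{zdecay}: the supremum of $z$ is bounded by $C\|Uf\|$, while the exponential decay estimate carries $\|f\|$ rather than $\|Uf\|$. This is the form that is proved and the only form that is used.

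\end{document}
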